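\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\dif{{\rm d}}
\def\eps{\epsilon}
\def\<{\langle}
\def\>{\rangle}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\mE{{\mathbb E}}
\def\mH{{\mathbb H}}
\def\mR{{\mathbb R}}
\def\mV{{\mathbb V}}
\def\sD{{\mathscr D}}
\def\sP{{\mathscr P}}
\allowdisplaybreaks

\begin{document}

\title[Stochastic damped Navier-Stokes equations]{Global Regularity of Stochastic Tamed and Damped 3D Navier-Stokes Equations in Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 3D Navier-Stokes equations with multiplicative noise and a damping term of any order $r\geq 3$, in a bounded Lipschitz domain with the no-slip condition. For $r=3$ the damping coefficient has to exceed $1/(4\nu)$, which is the case for the tamed equation. We prove that every finite energy solution is H\"older continuous up to the boundary and belongs to $H^s$ for all $s<3/2$ at all positive times, with moments of all orders. No boundary condition is imposed on the noise, and the exponent $3/2$ is optimal. We deduce global analytically strong solutions when the noise satisfies the no-slip condition, and interior smoothness when the coefficients are smooth.
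\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cO\subset\mR^3$ be a bounded domain, and consider the damped stochastic Navier-Stokes system
\begin{equation}\label{Eq}
\left\{
\begin{aligned}
&\dif u=\big[\nu\Delta u-(u\cdot\nabla)u-g(|u|^2)u-\nabla\pi+B_0(t,u)\big]\dif t\\
&\qquad\quad+\sum_{k\geq1}\big[B_k(t,u)-\nabla\pi_k\big]\dif W^k(t),\\
&{\rm div}\,u=0,\qquad u|_{\partial\cO}=0,\qquad u(0)=u_0,
\end{aligned}
\right.
\end{equation}
where $\nu>0$, the pressures $\pi,\pi_k$ are unknown, and the $W^k$ are independent Brownian motions. The choice $g(|u|^2)=\beta|u|^{r-1}$ gives the convective Brinkman-Forchheimer equation. If $g(s)=0$ for $s\leq N$ and $g(s)=(s-N)/\nu$ for large $s$, one gets the tamed Navier-Stokes equation, for which $r=3$.

Without a boundary, damping of order $r>3$, or of order $3$ with $4\nu\beta>1$, yields global $H^1$ bounds (cf. \cite{CJ,HR} for the deterministic case). For the stochastic tamed equation, R\"ockner and X. Zhang \cite{RZ} constructed global $H^1$ solutions in $\mR^3$ and on the torus, and X. Zhang \cite{Zh} obtained smooth solutions in $\mR^3$. For the periodic stochastic Brinkman-Forchheimer equation, see Bessaih and Millet \cite{BM}.

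With the no-slip condition, finite energy solutions of (\ref{Eq}) were constructed by R\"ockner and T. Zhang \cite{RTZ} and by Kinra and Mohan \cite{KM}. Soenjaya and Tran \cite{ST} obtained analytically strong solutions for a restricted range of $r$. To our knowledge, the following question has remained open: are the solutions of (\ref{Eq}) regular for all time, whatever the order $r\geq3$ of the damping?

There are three obstacles. First, the estimates used without a boundary come from testing with $-\Delta u$, which now leaves a pressure term on $\partial\cO$. Secondly, for $r>5$ the damping is supercritical with respect to $H^1$, so that it cannot be treated as a perturbation even when an $H^1$ bound is known. In the deterministic case and in smooth domains, Kalantarov and Zelik \cite{KZ} overcame both difficulties by estimating $\partial_tu$, but this derivative does not exist for (\ref{Eq}). Thirdly, the Leray projection of a coefficient $h_k(x,u(x))$ does not in general vanish on $\partial\cO$ (cf. the discussion in \cite{Go}), so It\^o's formula for $\|\nabla u\|_{L^2}^2$ is not available.

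In this paper we answer the question affirmatively. The domain need only be Lipschitz, and the noise need not satisfy any boundary condition. For Lipschitz domains and general $r$, we do not know of an earlier such result even without noise. Gradient noise is not covered.

Let us describe the proof. After a shift, the whole drift is minus a maximal monotone operator $\cA$ in $L^2$. We use its resolvent as a mollifier, and measure the regularity of a field $v$ by the decay of
$$
K_\eps(v)=\|v-(I+\eps\cA)^{-1}v\|_{L^2}\quad\mbox{as }\eps\downarrow0.
$$
These are the interpolation classes of D. Br\'ezis \cite{DB}. Over a time $M\eps$, the deterministic flow turns a bound on $K_{M\eps}$ into a bound on $K_\eps$ which is smaller by a factor $C/M$. Over the same time, the noise acts almost as it does in the linear Stokes equation, and the error involves only Lebesgue norms of $u$. Thus integrability of $u$ improves the decay of $K_\eps(u)$. Conversely, a variant of Savar\'e's difference quotient method \cite{Sa} shows that this decay improves the integrability. Finitely many rounds lead to the exponent $3/2$. Short time comparison with a simpler evolution has been used for the regularity of laws, for instance in \cite{DR}, and our pointwise inequalities for the damping are of the type developed in \cite{DE}.

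The paper proceeds as follows. Section 2 contains the hypotheses and the main theorem. Section 3 collects the deterministic estimates, and Section 4 proves the theorem. In Section 5 we apply it to obtain smooth solutions.

\textsc{Convention}: $c$ and $C$ are positive constants whose values may vary, and $X\asymp Y$ means $cY\leq X\leq CY$.

\section{Setting and Main Result}

Throughout, $\cO\subset\mR^3$ is a bounded Lipschitz domain, and $L^q$, $H^s$, $W^{s,q}$ are the usual spaces on $\cO$. Let $\mH^0$ be the closure in $L^2$ of the divergence free fields in $C_c^\infty(\cO)^3$, and $\sP$ the orthogonal projection onto $\mH^0$. Let $A$ be the self-adjoint operator in $\mH^0$ defined by the form
$$
\lambda\|v\|_{L^2}^2+\nu\|\nabla v\|^2_{L^2},\qquad v\in H^1_0,\quad{\rm div}\,v=0,
$$
where $\lambda\geq1$ will be fixed in Lemma \ref{Key}. For $s\geq0$, put
$$
\mH^s:=\sD(A^{s/2}),\qquad\|v\|_s:=\|A^{s/2}v\|_{L^2}.
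$$
We write $\|\cdot\|_0$ for all $L^2$ norms. The following facts are known.

\begin{proposition}\label{Stokes}
\begin{enumerate}[(i)]
\item For $0\leq s<1/2$, $\sP$ is bounded from $H^s$ to $\mH^s$. For $0\leq s<3/2$, $\mH^s\subset H^s$ continuously {\rm(\cite{FMM,MM})}.
\item There is $p_0\in(3,6)$ such that for $\phi\in L^{p_0}$ and $t>0$ {\rm(\cite{FMM,Sh,To})}
$$
\|e^{-tA}\sP\phi\|_{L^{p_0}}+t^{1/2}\|\nabla e^{-tA}\sP\phi\|_{L^{p_0}}\leq C\|\phi\|_{L^{p_0}}.
$$
\end{enumerate}
\end{proposition}

Let $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ be a filtered probability space satisfying the usual conditions and carrying the Brownian motions $W^k$. Our hypotheses are:

\begin{enumerate}[{\bf(H1)}]
\item $g\in C^1([0,\infty))$ is nonnegative, and for some $r\geq3$
$$
0\leq g'(s)\leq C(1+s)^{\frac{r-3}2},\qquad
\liminf_{s\to\infty}\frac{g(s)}{s^{(r-1)/2}}>0,\qquad
\liminf_{s\to\infty}\frac{g(s)}s>\frac1{4\nu}.
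$$
\item $B=(B_k)_{k\geq0}:\mR_+\times\Omega\times\mH^0\to l^2(L^2)$ is progressively measurable, and uniformly in $(t,\omega)$
\begin{align*}
\|B(t,v)-B(t,w)\|_{l^2(L^2)}&\leq C\|v-w\|_0,&&v,w\in\mH^0,\\
\|B(t,v)\|_{l^2(H^1)}&\leq C(1+\|v\|_1),&&v\in\mH^1.
\end{align*}
\end{enumerate}

The last condition in {\bf(H1)} is automatic when $r>3$. Set $f(z):=g(|z|^2)z$ and $\mV:=\mH^1\cap L^{r+1}$, and define $Q,\cA:\mV\to\mV'$ by
$$
\<Q(v),w\>:=\int_\cO(v\cdot\nabla v)\cdot w=-\int_\cO v\otimes v:\nabla w,
\qquad \cA v:=Av+f(v)+Q(v).
$$
With $G_0:=\lambda u+\sP B_0(\cdot,u)$ and $G_k:=\sP B_k(\cdot,u)$ for $k\geq1$, Eq.(\ref{Eq}) reads
\begin{equation}\label{Eq2}
\dif u+\cA u\,\dif t=G_0\,\dif t+\sum_{k\geq1}G_k\,\dif W^k,\qquad u(0)=u_0.
\end{equation}
A \emph{solution} is a continuous adapted $\mH^0$-valued process with paths in $L^2_{loc}(\mR_+;\mH^1)\cap L^{r+1}_{loc}(\mR_+;L^{r+1})$ which satisfies (\ref{Eq2}) in $\mV'$.

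\begin{theorem}\label{Main}
Assume {\bf(H1)} and {\bf(H2)}. For every $u_0\in\mH^0$, Eq.(\ref{Eq2}) has a unique solution, and it has the following properties.
\begin{enumerate}[(i)]
\item For every $s<3/2$, $u$ is almost surely continuous from $(0,\infty)$ to $\mH^s$. There is $\gamma=\gamma(\cO)>0$ such that for all $t_0>0$ and $p\geq2$
$$
\sup_{T\geq t_0}\mE\Big(\sup_{t\in[T,T+1]}\|u(t)\|_s^p+\|u\|^p_{C^\gamma([T,T+1]\times\overline\cO)}\Big)\leq C,
$$
where $C$ does not depend on $u_0$.
\item If moreover $\sum_{k\geq1}\|\sP B_k(t,v)\|_1^2\leq C(1+\|v\|_1^2)$ for $v\in\mH^1$, then
$$
\sup_{T\geq t_0}\mE\Big(\int_T^{T+1}\|u(t)\|_2^2\,\dif t\Big)^p\leq C,
$$
and on $[t_0,\infty)$ the equation holds in $\mH^0$, term by term.
\item If $u_0\in\mH^2$, then (i) and (ii) hold up to $t_0=0$, with constants depending on $u_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The exponent $3/2$ cannot be reached, and the extra hypothesis in (ii) cannot be dropped, even for additive noise in a smooth domain; see Remark \ref{Sharp}.
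\end{remark}

\begin{remark}
If $B$ does not depend on $(t,\omega)$, then (i) shows that every invariant measure has moments of all orders in $\mH^s\cap C^\gamma(\overline\cO)$, $s<3/2$.
\end{remark}

\section{Deterministic Estimates}

\subsection{Monotonicity}
For $a,b\in\mR^3$ put
$$
E(b,a):=(1+|b|+|a|)^{r-1}|a|^2,\qquad F(b):=(1+|b|^2)^{\frac{r-1}4}b.
$$
For vector fields, set $\cE(b,a):=\int_\cO E(b,a)$ and
\begin{align*}
\rho(b,b')&:=\big(\|b-b'\|_1^2+\|F(b)-F(b')\|_0^2\big)^{1/2},\\
\Phi(b)&:=\frac12\|b\|_1^2+\frac12\int_\cO\int_0^{|b(x)|^2}g(s)\,\dif s\,\dif x.
\end{align*}
Then $\rho$ is a metric on $\mV$. The functional $\Phi$ is convex and lower semicontinuous on $\mH^1$, it is finite exactly on $\mV$, and $\cA=\Phi'+Q$ on $\mV$.

By {\bf(H1)}, there is $\nu_0\in(0,\nu)$ such that
\begin{equation}\label{Df}
\begin{gathered}
g(|z|^2)I\leq Df(z)\leq C(1+|z|)^{r-1}I,\\
g(|z|^2)\geq\frac{|z|^2}{4\nu_0}+c(1+|z|)^{r-1}-C.
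\end{gathered}
\end{equation}
Jensen's inequality and the equivalence of norms on affine functions of $\theta$ give, for $\kappa\geq1$,
\begin{equation}\label{Av}
\int_0^1(1-\theta)(1+|b+\theta a|)^\kappa\,\dif\theta\geq c(1+|b|+|a|)^\kappa.
\end{equation}
Since $DF(z)\asymp(1+|z|)^{(r-1)/2}I$ and $\lambda I+Df(z)\asymp(1+|z|)^{r-1}I$ as symmetric matrices, Taylor's formula yields
\begin{equation}\label{Br}
\rho(b,b+a)^2\asymp\|a\|_1^2+\cE(b,a)\asymp\Phi(b+a)-\Phi(b)-\<\Phi'(b),a\>.
\end{equation}
We shall use two versions of Young's inequality: for $\eta\in(0,1)$,
\begin{align}
(1+|b|+|a|)^{r-1}(|a|+|z|)|z|&\leq2\eta E(b,a)+C_\eta E(b,z),\label{Y1}\\
(1+|b|+|z|)^{r-1}|z||a|&\leq\eta E(b,a)+\eta^{-1}E(b,z).\label{Y2}
\end{align}
Both follow by separating the cases $|z|\leq\eta|a|$ and $|z|>\eta|a|$.

\begin{lemma}\label{Key}
If $\lambda$ is large enough, then for all $a,b,\zeta\in\mV$
$$
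\<\cA(b+a)-\cA b-A\zeta,\,a-\zeta\>\geq c\big(\|a-\zeta\|_1^2+\cE(b,a)\big)-C\cE(b,\zeta).
$$
\end{lemma}
\begin{proof}
Put $e:=a-\zeta$, $b_\theta:=b+\theta a$ and $V:=(1+|b|+|a|)^{r-1}$. The left hand side equals
$$
\lambda\|e\|_0^2+\nu\|\nabla e\|_0^2+\<Q(b+a)-Q(b),e\>+\<f(b+a)-f(b),e\>.
$$
Because $\int_\cO(b_\theta\cdot\nabla e)\cdot e=0$, the third term is
\begin{align*}
&-\int_0^1\!\!\int_\cO\big[(a\cdot\nabla e)\cdot b_\theta+(b_\theta\cdot\nabla e)\cdot\zeta\big]\dif x\,\dif\theta\\
&\qquad\geq-\frac{\nu+\nu_0}2\|\nabla e\|_0^2-\int_0^1\!\!\int_\cO\frac{|b_\theta|^2|a|^2}{4\nu_0}\dif x\,\dif\theta-C\int_\cO V|\zeta|^2.
\end{align*}
By (\ref{Df}), the fourth term is at least
$$
\int_0^1\!\!\int_\cO g(|b_\theta|^2)|a|^2\dif x\,\dif\theta-C\int_\cO V|a||\zeta|.
$$
We add these bounds and use (\ref{Df}), (\ref{Av}), (\ref{Y1}) with small $\eta$, and $\|a\|_0^2\leq2\|e\|_0^2+2\cE(b,\zeta)$. This gives the lower bound
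$$
(\lambda-C)\|e\|_0^2+\frac{\nu-\nu_0}2\|\nabla e\|_0^2+c\,\cE(b,a)-C\cE(b,\zeta),
$$
with $c$ and $C$ independent of $\lambda$.
\end{proof}

We fix such a $\lambda$. The case $\zeta=0$ says that
\begin{equation}\label{Mon}
\<\cA b'-\cA b,b'-b\>\geq c\,\rho(b,b')^2,\qquad b,b'\in\mV.
\end{equation}

\subsection{Resolvent and semigroup}
The map $\cA:\mV\to\mV'$ is continuous, monotone and coercive, and $\cA0=0$. By the Browder-Minty theorem, its restriction to $\sD(\cA):=\{b\in\mV:\cA b\in\mH^0\}$ is maximal monotone in $\mH^0$. Proposition \ref{Stokes}(i) shows that $\mH^2\subset\sD(\cA)$.

We recall the following from \cite{HB}. The resolvent $J_\eps:=(I+\eps\cA)^{-1}$ and $I-J_\eps$ are nonexpansive, and $-\cA$ generates a nonexpansive semigroup $S(t)$ on $\mH^0$. For $v\in\sD(\cA)$, the path $y(t)=S(t)v$ is Lipschitz, stays in $\sD(\cA)$ and solves $y'=-\cA y$ almost everywhere, and $\|\cA y(t)\|_0$ is nonincreasing. By (\ref{Mon}) and approximation, for any $v\in\mH^0$ the path $S(\cdot)v$ solves $y'+\cA y=0$ in the sense of Section 2.

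For $v\in\mH^0$ and $0<s<2$, define
$$
K_\eps(v):=\|v-J_\eps v\|_0=\eps\|\cA J_\eps v\|_0,\qquad
[v]_s:=\|v\|_0+\sup_{0<\eps\leq1}\eps^{-s/2}K_\eps(v).
$$
The function $K_\eps$ is $1$-Lipschitz, $K_\eps(0)=0$, and $K_\eps(b)\leq\eps\|\cA b\|_0$ on $\sD(\cA)$. It follows that
\begin{equation}\label{Kp}
K_\delta(v)\leq2K_\eps(v)\quad(\delta\leq\eps),\qquad[J_\eps v]_s\leq2[v]_s\quad(\eps\leq1).
\end{equation}
Indeed, $K_\delta(J_\eps v)\leq(\delta/\eps)K_\eps(v)$ and $|K_\delta(J_\eps v)-K_\delta(v)|\leq K_\eps(v)$.

\begin{lemma}\label{Pert}
Let $R_\eps:=(I+\eps A)^{-1}$. For $v\in\mH^0$ and $\zeta\in\mH^1$,
$$
|K_\eps(v+\zeta)-K_\eps(v)|\leq C\eps^{1/2}\big(\|\zeta\|_1+\cE(J_\eps v,R_\eps\zeta)^{1/2}\big).
$$
\end{lemma}
\begin{proof}
Let $b:=J_\eps v$, $a:=J_\eps(v+\zeta)-b$ and $e:=a-R_\eps\zeta$. Then
$$
e+\eps\big(\cA(b+a)-\cA b-AR_\eps\zeta\big)=0.
$$
Testing with $e$ and using Lemma \ref{Key}, we get $\|e\|_0^2\leq C\eps\,\cE(b,R_\eps\zeta)$. The difference to be estimated is at most $\|\zeta-a\|_0\leq\|\zeta-R_\eps\zeta\|_0+\|e\|_0$, and $\|\zeta-R_\eps\zeta\|_0\leq\eps^{1/2}\|\zeta\|_1$.
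\end{proof}

The next estimate is classical for gradient flows (cf. \cite{HB}). It remains true in the presence of convection.

\begin{lemma}\label{Smooth}
There is $C_0$ such that for all $v\in\mH^0$ and $t>0$,
$$
S(t)v\in\sD(\cA),\qquad t\|\cA S(t)v\|_0\leq C_0K_t(v).
$$
\end{lemma}
\begin{proof}
The graph of $\cA$ is strongly-weakly closed, so we may assume $v\in\sD(\cA)$. Put $y:=S(\cdot)v$, $b:=J_tv$ and $k:=K_t(v)=\|v-b\|_0=t\|\cA b\|_0$. By (\ref{Mon}),
$$
\frac12\frac{\dif}{\dif\tau}\|y-b\|_0^2+c\,\rho(b,y)^2\leq\frac kt\|y-b\|_0.
$$
Hence $\|y-b\|_0\leq2k$ on $[0,t]$, and
\begin{equation}\label{S1}
\int_0^t\rho(b,y)^2\,\dif\tau\leq Ck^2.
\end{equation}
Again by (\ref{Mon}), $w:=(y(\cdot+h)-y)/h$ satisfies $\frac12\frac{\dif}{\dif\tau}\|w\|_0^2+c\|w\|_1^2\leq0$. We integrate this with the weights $1$ and $\tau^2$, and let $h\downarrow0$. We find that $y'\in L^2(0,t;\mH^1)$ and
\begin{equation}\label{S2}
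c\int_0^t\tau^2\|y'\|_1^2\,\dif\tau\leq\int_0^t\tau\|y'\|_0^2\,\dif\tau=:I.
\end{equation}

The subgradient $\Phi'(y)=\cA y-Q(y)$ is bounded in the dual of $\mH^1$, and $\Phi'(b)$ belongs to that dual as well. By the chain rule \cite[Lemme 3.3]{HB}, applied in $\mH^1$, the function $\Psi:=\Phi(y)-\Phi(b)-\<\Phi'(b),y-b\>$ is absolutely continuous, and
$$
\|y'\|_0^2+\Psi'=-\<\cA b,y'\>-\<Q(y)-Q(b),y'\>\leq\frac kt\|y'\|_0+C\rho(b,y)\|y'\|_1.
$$
Here we used $\|y\otimes y-b\otimes b\|_0\leq C\rho(b,y)$, which holds since $r\geq3$. By (\ref{Br}), $0\leq\Psi\leq C\rho(b,y)^2$. Multiplying by $\tau$, integrating, and using (\ref{S1}) and (\ref{S2}), we obtain $I\leq Ck^2+CkI^{1/2}$. Therefore $\frac12t^2\|\cA y(t)\|_0^2\leq I\leq Ck^2$.
\end{proof}

\subsection{An embedding lemma}
We now pass from $[v]_s$ to Sobolev and Lebesgue norms. Set
$$
q(\sigma):=\frac{3(r+1)}{5-2\sigma}.
$$

\begin{lemma}\label{Emb}
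Let $1\leq\sigma\leq3/2$, $0\leq\theta<\sigma$ and $2\leq q<q(\sigma)$. There are $s<\sigma$ and $C$ such that
$$
\|v\|_{H^\theta}+\|v\|_{L^q}\leq C(1+[v]_s)^2,\qquad v\in\mH^0.
$$
If $\sigma=1$, one may replace $\|v\|_{H^\theta}$ by $\|v\|_\theta$.
\end{lemma}
\begin{proof}
Write $\Lambda:=1+[v]_s$, $\tau_j:=2^{-j}$ and $b_j:=J_{\tau_j^2}v$ for $j\geq0$. By definition and (\ref{Mon}),
\begin{equation}\label{bj}
\begin{gathered}
\|v-b_j\|_0\leq\Lambda\tau_j^s,\qquad\|\cA b_j\|_0\leq\Lambda\tau_j^{s-2},\\
\rho(b_j,b_{j+1})\leq C\Lambda\tau_j^{s-1},\qquad\rho(0,b_0)\leq C\Lambda.
\end{gathered}
\end{equation}
Suppose first that $\sigma=1$, so that $q<r+1$. For $s<1$, the field $b_{j+1}-b_j$ is bounded by $C\Lambda\tau_j^s$ in $\mH^0$, and by $C\Lambda\tau_j^{s-1}$ in $\mH^1$ and $L^{r+1}$. If $s$ is close to $1$, interpolation makes these differences summable in $\mH^\theta\cap L^q$, which proves the claim.

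Now let $1<s<\sigma$. Summing (\ref{bj}), we see that $v\in\mV$ and
\begin{equation}\label{bj2}
\rho(v,b_j)\leq C\Lambda\tau_j^{s-1},\qquad\rho(0,v)+\rho(0,b_j)\leq C\Lambda.
\end{equation}
All fields are extended by zero outside $\cO$.

\emph{Step 1: inward shifts.} Fix $x_0\in\overline\cO$, a cut-off $\chi\geq0$ with small support which equals $1$ near $x_0$, and a unit vector $\xi$. If $x_0\in\partial\cO$, then $\cO$ is locally the region above a Lipschitz graph, and we take $\xi$ close to the upward direction. In all cases the flow $\varphi_\tau$ of $\chi\xi$ maps $\cO$ into itself for $\tau\geq0$. The Piola transforms
$$
T_\tau w:=\Big(\frac{D\varphi_\tau\,w}{\det D\varphi_\tau}\Big)\circ\varphi_{-\tau},\qquad\tau\geq0,
$$
preserve the conditions ${\rm div}\,w=0$ and ${\rm supp}\,w\subset\overline\cO$. So they form a semigroup of linear operators on $\mV$. Since $\varphi_\tau={\rm id}+O(\tau)$ in $C^2$, a change of variables gives, for $0\leq\tau\leq1$,
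\begin{equation}\label{T}
\begin{gathered}
\|T_\tau w\|_1\leq C\|w\|_1,\qquad\|T_\tau w-w\|_0\leq C\tau\|w\|_1,\\
|\Phi(T_\tau w)-\Phi(w)|\leq C\tau\rho(0,w)^2.
\end{gathered}
\end{equation}
Put
$$
a_j:=T_{\tau_j}v-v,\qquad\Theta_j:=\rho(v,v+a_j)^2,\qquad P_j:=\<\Phi'(v),a_j\>.
$$
By (\ref{Br}), (\ref{bj2}) and (\ref{T}), we have $|P_0|\leq C\Lambda^2$ and
\begin{equation}\label{Th}
\Theta_j\leq C(|P_j|+\Lambda^2\tau_j).
\end{equation}

\emph{Step 2: a recursion for $P_j$.} For $j\geq1$, the semigroup property gives
$$
d_j:=a_{j-1}-2a_j=(T_{\tau_j}-I)a_j.
$$
By (\ref{T}) and interpolation between $L^2$ and $L^6$,
$$
\|d_j\|_0\leq C\tau_j\Theta_j^{1/2},\qquad\|d_j\|_{L^3}\leq C\tau_j^{1/2}\Theta_j^{1/2}.
$$
We decompose
$$
P_{j-1}-2P_j=\<\Phi'(v)-\Phi'(b_j),a_{j-1}-2a_j\>+\<\cA b_j,d_j\>-\<Q(b_j),d_j\>.
$$
Apply (\ref{Y2}) with $b=v$ and $z=b_j-v$, separately for $a=a_{j-1}$ and $a=a_j$. It shows that for any $\eta>0$ the first term is bounded by $\eta(\Theta_{j-1}+\Theta_j)+C_\eta\rho(v,b_j)^2$. By (\ref{bj}), the second term is bounded by $C\Lambda\tau_j^{s-1}\Theta_j^{1/2}$. Since $\|b_j\cdot\nabla b_j\|_{L^{3/2}}\leq C\Lambda^2$, the third is bounded by $C\Lambda^2\tau_j^{1/2}\Theta_j^{1/2}$. Using Young's inequality, (\ref{bj2}), (\ref{Th}) and $2(s-1)<1$, we arrive at
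$$
(2-C\eta)|P_j|\leq(1+C\eta)|P_{j-1}|+C_\eta\Lambda^4\tau_j^{2(s-1)}.
$$
As $s<3/2$, we can choose $\eta$ so small that $0<(1+C\eta)/(2-C\eta)<2^{-2(s-1)}$. Induction and (\ref{Th}) then give
\begin{equation}\label{Th2}
\Theta_j\leq C\Lambda^4\tau_j^{2(s-1)}.
\end{equation}

\emph{Step 3: conclusion.} Near $x_0$ and for small $\tau$, $T_\tau v=v(\cdot-\tau\xi)$. Let $\psi$ be a cut-off supported close to $x_0$, and $U:=\psi\,(\nabla v,F(v))$. By (\ref{bj2}) and (\ref{Th2}), for three linearly independent vectors $\xi$ and all $j$,
$$
\|U\|_0\leq C\Lambda,\qquad\|U(\cdot-\tau_j\xi)-U\|_0\leq C\Lambda^2\tau_j^{s-1}.
$$
Plancherel's theorem and a finite partition of unity yield, for $1<s'<s$,
$$
\|\nabla v\|_{H^{s'-1}}+\|F(v)\|_{H^{s'-1}}\leq C\Lambda^2.
$$
Finally, $H^{s'-1}\subset L^{6/(5-2s')}$ and $|F(v)|\geq|v|^{(r+1)/2}$, so that $\|v\|_{L^{q(s')}}\leq C\Lambda^2$. It remains to take $s'$ close to $\sigma$.
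\end{proof}

\section{Proof of the Main Theorem}

We write $X\in\cM$ if $X$ is a nonnegative process such that for all $t_0>0$ and $p\geq2$
$$
\sup_{t\geq t_0}\mE X(t)^p\leq C_{p,t_0},
$$
with a constant independent of $u_0$. This class is closed under sums, products and positive powers.

\subsection{Energy solutions}

\begin{lemma}\label{En}
For every $u_0\in\mH^0$ there is a unique solution, and $\|u\|_0\in\cM$.
\end{lemma}
\begin{proof}
Existence and uniqueness follow from the monotonicity method (cf. \cite{KR,RTZ,KM}), whose ingredients we verify. By (\ref{Mon}) and {\bf(H2)}, the Galerkin approximations $u_n$ are bounded in $L^2(\Omega\times[0,T];\mH^1)$ and in $L^{r+1}(\Omega\times[0,T]\times\cO)$. Since $r+1\geq4$, the terms $Au_n+Q(u_n)$ are bounded in the dual of the first space, and $f(u_n)$ is bounded in the dual of the second. It\^o's formula for $\|\cdot\|_0^2$ holds for processes with this integrability and provides a continuous version \cite{GS}. Minty's argument, based on (\ref{Mon}) and the Lipschitz bound in {\bf(H2)}, then identifies the weak limits. The same formula, applied to a difference of solutions, gives uniqueness.

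The usual localization shows that $\mE\sup_{t\leq T}\|u(t)\|_0^p<\infty$. Since $\<\cA u,u\>\geq c\|u\|_0^{r+1}$, It\^o's formula and Jensen's inequality give
$$
m'\leq C-c\,m^{1+(r-1)/p},\qquad m(t):=\mE\|u(t)\|_0^p.
$$
Hence $m(t)\leq C(1+t^{-p/(r-1)})$, and also $m(t)\leq C+m(0)$.
\end{proof}

\subsection{Iteration over scales}
For $t\geq\tau$, define
\begin{align*}
y_\tau(t)&:=S(t-\tau)u(\tau),\\
\zeta_\tau(t)&:=\int_\tau^te^{-(t-t')A}G_0(t')\,\dif t'+\sum_{k\geq1}\int_\tau^te^{-(t-t')A}G_k(t')\,\dif W^k(t').
\end{align*}
We shall prove, for increasing values of $\sigma$, the statement
$$
({\bf P}_\sigma):\qquad[u]_s\in\cM\quad\mbox{for all }0<s<\sigma.
$$

\begin{lemma}\label{Iter}
Let $0<s<2$. Suppose that for all $t_1>0$, $M\geq2$ and $p\geq2$ there is $C$, independent of $u_0$, such that
\begin{equation}\label{One}
\big\|K_\eps(u(t))-K_\eps(y_\tau(t))\big\|_{L^p(\Omega)}\leq C\eps^{s/2}
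\end{equation}
whenever $M\eps\leq1$ and $t_1\leq\tau\leq t\leq\tau+M\eps$. Then $({\bf P}_s)$ holds.
\end{lemma}
\begin{proof}
Choose $M\geq2$ with $C_0M^{s/2-1}\leq1/2$, and put
$$
\psi(\eps,t):=\eps^{-s/2}\|K_\eps(u(t))\|_{L^p(\Omega)}.
$$
For $\tau=t-M\eps$, Lemma \ref{Smooth} gives
$$
K_\eps(y_\tau(t))\leq\eps\|\cA y_\tau(t)\|_0\leq C_0M^{-1}K_{M\eps}(u(\tau)).
$$
Together with (\ref{One}), this yields
\begin{equation}\label{Rec}
\psi(\eps,t)\leq\tfrac12\psi(M\eps,t-M\eps)+C.
\end{equation}
Let $t\geq t_0$, $t_1:=t_0/2$ and $\delta:=\min(1,t_0/4)$. We apply (\ref{Rec}) repeatedly, as long as the new scale is at most $\delta$. The total time used is at most $2\delta$, so we end at a time $\geq t_1$ and a scale $>\delta/M$. There $\psi$ is bounded, by Lemma \ref{En} and $K_\eps(v)\leq\|v\|_0$. Hence $\psi(\eps,t)\leq C$ for $\eps\leq1$ and $t\geq t_0$. By (\ref{Kp}),
$$
[v]_{s'}\leq\|v\|_0+C\sum_{j\geq0}2^{js'}K_{4^{-j}}(v),
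$$
and therefore $[u]_{s'}\in\cM$ for $s'<s$.
\end{proof}

\begin{lemma}\label{First}
$({\bf P}_1)$ holds.
\end{lemma}
\begin{proof}
Let $t_1\leq\tau\leq t\leq\tau+1$ and $m(t):=\mE\|u(t)-y_\tau(t)\|_0^p$. This function is bounded by Lemma \ref{En}. By It\^o's formula, (\ref{Mon}), {\bf(H2)} and H\"older's inequality,
$$
m(t)\leq C\int_\tau^t\big(m+m^{1-2/p}\big)\dif t'\leq C(t-\tau)\sup_{[\tau,t]}m^{1-2/p}.
$$
So $m(t)\leq C(t-\tau)^{p/2}$. As $K_\eps$ is $1$-Lipschitz, (\ref{One}) holds with $s=1$.
\end{proof}

By Lemmas \ref{First} and \ref{Emb}, $\|u\|_\theta\in\cM$ for $\theta<1$. For $v\in\mH^0$, $w\in\mH^1$ and $0<h\leq1$, {\bf(H2)} gives
$$
\|B(v)-B(w)\|_{l^2(L^2)}+h\|B(w)\|_{l^2(H^1)}\leq C(\|v-w\|_0+h\|w\|_1+h).
$$
Taking the infimum over $w$ and using real interpolation, as in \cite{Ta}, we get $\|B(v)\|_{l^2(H^\theta)}\leq C(1+\|v\|_\theta)$. Sobolev's embedding and Proposition \ref{Stokes}(i) now show that
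\begin{equation}\label{G}
\|B(\cdot,u)\|_{L^{p_0}(\cO;l^2)}\in\cM,\qquad\|(G_k)_{k\geq0}\|_{l^2(\mH^\alpha)}\in\cM\quad(0\leq\alpha<1/2).
\end{equation}
We have $\|e^{-tA}w\|_\theta\leq Ct^{-(\theta-\alpha)/2}\|w\|_\alpha$ for $\theta\geq\alpha$. So the Burkholder-Davis-Gundy inequality gives, for $0\leq\alpha<1/2$, $\alpha\leq\theta<1+\alpha$ and $t_1\leq\tau\leq t\leq\tau+1$,
\begin{equation}\label{Z}
\|\zeta_\tau(t)\|_{L^p(\Omega;\mH^\theta)}\leq C(t-\tau)^{(1+\alpha-\theta)/2}.
\end{equation}
In particular, $\zeta_\tau(t)$ and $R_\eps\zeta_\tau(t)$ are bounded in $L^p(\Omega;L^q)$ for all finite $p$ and $q$.

The next lemma is the main step.

\begin{lemma}\label{Gain}
If $1\leq\sigma<3/2$ and $({\bf P}_\sigma)$ holds, then so does $({\bf P}_{\sigma^+})$, where
$$
\sigma^+:=\min\Big\{\frac32,\ \frac52-\frac{r-1}{r+1}\Big(\frac52-\sigma\Big)\Big\}.
$$
\end{lemma}
\begin{proof}
Fix $1<s<s_1<\sigma^+$. It suffices to verify (\ref{One}) for this $s$. Put
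$$
\theta:=\frac52-s_1,\qquad m:=\frac3{s_1-1},\qquad q:=\frac{3(r-1)}{5-2s_1}.
$$
Then $1<\theta<3/2$, $\mH^\theta\subset L^m$ and $\frac{r-1}q+\frac2m=1$. By H\"older's inequality,
\begin{equation}\label{Ho}
\cE(b,\zeta)\leq C\big(1+\|b\|_{L^q}+\|\zeta\|_{L^q}\big)^{r-1}\|\zeta\|_\theta^2.
\end{equation}
The inequality $s_1<\sigma^+$ implies $q<q(\sigma)$. Hence, by $({\bf P}_\sigma)$, Lemma \ref{Emb} and (\ref{Kp}), both $\|u\|_{L^q}$ and $\sup_{\eps\leq1}\|J_\eps u\|_{L^q}$ belong to $\cM$.

Let $M\eps\leq1$ and $t_1\leq\tau\leq t\leq\tau+M\eps$. Taking $\alpha=\frac12-(s_1-s)$ in (\ref{Z}), we get
\begin{equation}\label{Z2}
\|\zeta_\tau(t)\|_{L^p(\Omega;\mH^\theta)}\leq C\eps^{(s-1)/2}.
\end{equation}
Since $R_\eps$ is a contraction of $\mH^\theta$, (\ref{Ho}) and (\ref{Z2}) give, for every $p$,
\begin{equation}\label{EE}
\big\|\cE(u(t),\zeta_\tau(t))+\cE(J_\eps u(t),R_\eps\zeta_\tau(t))\big\|_{L^p(\Omega)}\leq C\eps^{s-1}.
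\end{equation}

The process $e:=y_\tau-u+\zeta_\tau$ has paths in $L^2(\mH^1)\cap L^{r+1}(L^{r+1})$, and it solves the equation
$$
e'+\cA y_\tau-\cA u+A\zeta_\tau=0,\qquad e(\tau)=0,
$$
which contains no stochastic integral. We test with $e$ and apply Lemma \ref{Key} with $b=u$, $a=y_\tau-u$ and $\zeta=-\zeta_\tau$. This gives
$$
\|e(t)\|_0^2\leq C\int_\tau^t\cE(u,\zeta_\tau)\,\dif t',
$$
so that $\|e(t)\|_{L^p(\Omega;\mH^0)}\leq C\eps^{s/2}$ by (\ref{EE}). Finally, $y_\tau=u-\zeta_\tau+e$, so Lemma \ref{Pert} gives at time $t$
$$
|K_\eps(u)-K_\eps(y_\tau)|\leq\|e\|_0+C\eps^{1/2}\big(\|\zeta_\tau\|_1+\cE(J_\eps u,R_\eps\zeta_\tau)^{1/2}\big).
$$
By (\ref{Z2}) and (\ref{EE}), this proves (\ref{One}).
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem \ref{Main}]
(i) Until the value $3/2$ is reached, each application of Lemma \ref{Gain} multiplies $5/2-\sigma$ by $(r-1)/(r+1)$. Starting from Lemma \ref{First}, we obtain $({\bf P}_{3/2})$ in finitely many steps. By Lemma \ref{Emb}, $\|u\|_{H^s}\in\cM$ for all $s<3/2$. Hence $\|\nabla u\|_{L^{5/2}}\in\cM$, and $\|u\|_{L^q}\in\cM$ for all finite $q$. Consequently,
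\begin{equation}\label{N}
\|N\|_0\in\cM,\qquad N:=\sP\big(u\cdot\nabla u+f(u)\big).
\end{equation}
Testing (\ref{Eq2}) with the eigenfunctions of $A$, we get
\begin{equation}\label{Mild}
u(t)=e^{-(t-\tau)A}u(\tau)-\int_\tau^te^{-(t-t')A}N(t')\,\dif t'+\zeta_\tau(t).
\end{equation}
With $t-\tau$ fixed and small, (\ref{Z}) and (\ref{N}) show that $\|u\|_s\in\cM$ for $s<3/2$. We use (\ref{Mild}) again, together with $\|e^{-hA}w-w\|_s\leq h^\kappa\|w\|_{s+2\kappa}$. For $s\geq1$, $\kappa>0$ with $s+2\kappa<3/2$, and $t_0\leq\tau\leq t\leq\tau+1$, we obtain
\begin{equation}\label{Inc}
\|u(t)-u(\tau)\|_{L^p(\Omega;\mH^s)}\leq C(t-\tau)^\kappa.
\end{equation}
Kolmogorov's criterion gives the assertions about $\mH^s$.

Next, fix $3/p_0<\mu'<\mu<1$. By Proposition \ref{Stokes}(ii), interpolation and $\mH^1\subset L^{p_0}$,
\begin{equation}\label{W}
\|e^{-tA}\sP\phi\|_{W^{\mu,p_0}}\leq C\min\big\{t^{-\mu/2}\|\phi\|_{L^{p_0}},\ t^{-(1+\mu)/2}\|\phi\|_0\big\}.
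\end{equation}
The first kernel is square integrable near $0$, and the second is integrable. In (\ref{Mild}), we estimate the stochastic integral by the first bound, (\ref{G}) and Burkholder's inequality in the $2$-smooth space $W^{\mu,p_0}$ (cf. \cite{Bz}). We estimate the other terms by the second bound. It follows that $\|u\|_{W^{\mu,p_0}}\in\cM$. Interpolating with (\ref{Inc}) for $s=1$ and $\kappa=1/8$, we get
$$
\|u(t)-u(\tau)\|_{L^p(\Omega;W^{\mu',p_0})}\leq C(t-\tau)^{(1-\mu'/\mu)/8}.
$$
Since $W^{\mu',p_0}\subset C^{\mu'-3/p_0}(\overline\cO)$, Kolmogorov's criterion gives the H\"older estimate.

(ii) We regard (\ref{Eq2}) as the linear equation
$$
\dif u+Au\,\dif t=(G_0-N)\,\dif t+\sum_{k\geq1}G_k\,\dif W^k
$$
in the triple $\mH^2\subset\mH^1\subset\mH^0$. Its energy estimate (cf. \cite{KR}) is
$$
\mE\Big(\int_T^{T+1}\|u\|_2^2\Big)^p\leq C\,\mE\Big(\|u(T)\|_1^2+\int_T^{T+1}\Big[\|G_0-N\|_0^2+\sum_{k\geq1}\|G_k\|_1^2\Big]\Big)^p.
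$$
The right hand side is bounded by (i), (\ref{N}) and the extra hypothesis.

(iii) Let $u_0\in\mH^2\subset\sD(\cA)$. We repeat the proof with $t_0=t_1=0$, allowing constants to depend on $u_0$. Positivity of the time was used in three places.

In Lemma \ref{En}, we now use $m(t)\leq C+m(0)$.

In Lemma \ref{Iter}, we take $\delta=1$ and also stop if we reach a pair $(\eps,t)$ with $t\leq M\eps\leq1$. At such a pair $\psi$ is bounded, by (\ref{One}) with $\tau=0$ and $K_\eps(S(t)u_0)\leq\eps\|\cA u_0\|_0$.

For the fixed time bounds drawn from (\ref{Mild}), we take $\tau=\max(t-1,0)$. The term $e^{-tA}u_0$ is bounded in $\mH^2$, and $\mH^2\subset W^{\mu,p_0}$ by (\ref{W}) and the identity $w=e^{-A}w+\int_0^1e^{-tA}Aw\,\dif t$.
\end{proof}

\begin{remark}\label{Sharp}
Let $\cO$ be smooth, and let $\phi$ be smooth, divergence free, tangent to $\partial\cO$ and not identically zero there. Take $B_1=\phi$ and $B_k=0$ for $k\neq1$. By Hardy's inequality and interpolation, every $w\in\mH^{1/2}$ satisfies $\int_\cO|w|^2/{\rm dist}(x,\partial\cO)<\infty$, so $\phi\notin\mH^{1/2}$. Thus the Gaussian variable $\int_\tau^te^{-(t-t')A}\phi\,\dif W^1(t')$ has infinite second moment in $\mH^{3/2}$. By the zero-one law and Fernique's theorem, it lies almost surely outside $\mH^{3/2}$. For $0<\tau<t$, the remaining terms of (\ref{Mild}) belong to $\mH^s$ for all $s<2$. Hence, for each $t>0$, $u(t)\notin\mH^{3/2}$ almost surely.
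\end{remark}

\section{Smooth Solutions of the Tamed and Brinkman-Forchheimer Equations}

We now take $B_k(t,\omega,v)(x)=h_k(t,\omega,x,v(x))$, where $h=(h_k)_{k\geq0}$ is progressively measurable with values in $l^2(\mR^3)$. We assume, uniformly in $(t,\omega,x)$:

\begin{enumerate}[{\bf(C1)}]
\item $h$ is $C^1$ in $(x,z)$, $\|\nabla_zh\|_{l^2}\leq C$ and $\|h\|_{l^2}+\|\nabla_xh\|_{l^2}\leq C(1+|z|)$.
\item $g$ and $(x,z)\mapsto h$ are smooth, and each derivative of $f$ and of $h$ is bounded by a polynomial in $|z|$.
\end{enumerate}

By the chain rule, {\bf(C1)} implies {\bf(H2)}. Hypothesis {\bf(H1)} holds for a smooth nondecreasing taming function. It also holds for $f(z)=\beta|z|^{r-1}z$ if $r>3$ and $\beta>0$, or if $r=3$ and $4\nu\beta>1$. So Theorem \ref{Main} applies to all these equations. The condition on $g$ in {\bf(C2)} is satisfied in the tamed case, and when $r$ is an odd integer.

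\begin{theorem}
Assume {\bf(H1)}, {\bf(C1)} and {\bf(C2)}, and let $u_0\in\mH^0$. For every open $\cO'\Subset\cO$, $m\in\mathbb N$, $0<t_0<T$ and $p\geq2$, the solution has paths in $C([t_0,T];H^m(\cO'))$, and
$$
\mE\Big(\sup_{t\in[t_0,T]}\|u(t)\|^p_{H^m(\cO')}\Big)<\infty.
$$
In particular, almost surely $u(t)\in C^\infty(\cO)\cap C^\gamma(\overline\cO)$ for all $t>0$.
\end{theorem}
\begin{proof}
We argue by induction on the Sobolev index, as in \cite{Zh} for the whole space. Suppose that
\begin{equation}\label{Ind}
\|u\|_{L^2(t_0,T;H^m(\cO'))}\in L^p(\Omega)\quad\mbox{for all }\cO',t_0,T,p.
\end{equation}
For $m=1$ this follows from Theorem \ref{Main}. By Moser's composition estimate, for smooth $\cO'$ the $H^m(\cO')$ norms of $u\otimes u$, $f(u)$ and $h(\cdot,u)$ are at most
$$
C(1+\|u\|_{L^\infty})^n(1+\|u\|_{H^m(\cO')})
$$
for some $n$. By Theorem \ref{Main}(i), these fields also satisfy (\ref{Ind}).

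Testing (\ref{Eq2}) with curls of compactly supported fields, we see that $w:={\rm curl}\,u$ satisfies, in the sense of distributions,
$$
\dif w=\big[\Delta w+{\rm curl}\big(h_0-f(u)-{\rm div}(u\otimes u)\big)\big]\dif t+\sum_{k\geq1}{\rm curl}\,h_k\,\dif W^k,
$$
where the $h_k$ are evaluated at $u$. Let $\chi\in C_c^\infty((0,\infty)\times\cO)$. Then $\chi w$ solves a stochastic heat equation in $\mR^3$ with diffusion coefficient $\nu$ and zero initial value. Its drift forcing lies in $L^2_tH^{m-2}$ and its noise coefficient in $L^2_tl^2(H^{m-1})$, with moments of all orders. By uniqueness and the energy estimate for this linear equation \cite{KR},
$$
\chi w\in C_tH^{m-1}\cap L^2_tH^m,
$$
again with moments of all orders. Since $-\Delta u={\rm curl}\,w$, interior elliptic regularity gives the assertion of the theorem for $m$, and (\ref{Ind}) for $m+1$. This completes the induction.
\end{proof}

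\end{document}
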